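# A short proof of the Bernstein-von Mises Theorem for discrete distributions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Boucheron and Gassiat proved that the posterior distribution of the first $k_n$ values of a probability mass function is asymptotically Gaussian in variation distance, provided $k_n$ grows slowly enough and the prior is locally flat and not too small. We give an elementary proof of their theorem, under a weaker growth condition and with an explicit finite-sample bound.

The proof rests on one inequality, which compares the log-likelihood with its quadratic approximation on the whole simplex. It yields both the Gaussian shape of the posterior and the decay of its tails. The only probabilistic tool is Markov's inequality.

## Contents

1. Introduction
2. Notation and background
3. Main results
4. Proof of the Bernstein-von Mises Theorem

## 1. Introduction

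In a smooth parametric model, the posterior distribution based on a large sample is close to a Gaussian distribution centered at the maximum likelihood estimator. This is the Bernstein-von Mises Theorem (see van der Vaart, 1998, Chapter 10). Its proofs usually have two separate parts. A local expansion of the likelihood identifies the Gaussian limit, and a global argument shows that distant parameters carry little posterior mass. Both parts become harder when the dimension grows with the sample size.

For multinomial models of increasing dimension, Ghosal (2000) and Belloni and Chernozhukov (2014) treat nearly uniform distributions in the log-odds parametrization. Boucheron and Gassiat (2009, Theorem 3.7) allow very unequal cell probabilities, as is necessary when a distribution on the integers is truncated. They follow Le Cam's method, using tests, contiguity, and exponential bounds for centered and non-centered Pearson statistics. Katsevich (2023) later gave a streamlined approach with a better dependence on dimension. It goes through the Laplace approximation and a logarithmic Sobolev inequality.

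This paper shows that the theorem of Boucheron and Gassiat needs none of these tools. The multinomial log-likelihood, measured from its maximum, is *exactly* a weighted sum of squares. The Gaussian exponent is the same sum of squares with other weights. Comparing the weights gives the local and the global part of the proof at once.

Section 2 fixes the notation. Section 3 states the theorem, applies it to Dirichlet priors, and relates the argument to earlier work. The whole proof is in Section 4.

## 2. Notation and background

The observations $X_1,\dots,X_n$ are independent, with probability mass function (p.m.f.) $\theta_0$ on $\mathbb N\setminus\{0\}$. Their joint law, and expectation under it, are denoted by $\mathbb P_{n,0}$. Given a truncation level $k=k_n\ge1$, all symbols larger than $k$ are merged into one symbol $0$. Thus $\theta_0$ becomes a p.m.f. on $\{0,\dots,k\}$, with $\theta_0(0)=\sum_{i>k}\theta_0(i)$. We write
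$$m=m_n=n\min_{0\le i\le k}\theta_0(i)$$
for the smallest expected count, which is assumed positive. The index $n$ is often omitted.

If $N_i$ is the count of symbol $i$, the log-likelihood is $\ell_n(\theta)=\sum_{i=0}^kN_i\log\theta(i)$. It is maximized by $\hat\theta(i)=N_i/n$.

A vector $h\in\mathbb R^k$ is completed by setting $h(0)=-\sum_{i=1}^kh(i)$. Let
$$\theta_h=\theta_0+\frac h{\sqrt n},\qquad \sigma^2(h)=\sum_{i=0}^k\frac{h(i)^2}{\theta_0(i)}=h^TI(\theta_0)h .$$
Here $I(\theta_0)$ is the Fisher information matrix, with determinant $\prod_{i=0}^k\theta_0(i)^{-1}$, and $\sigma$ is a Euclidean norm on $\mathbb R^k$. Since $|h(i)|\le\sigma(h)\sqrt{\theta_0(i)}$,
$$\left|\frac{\theta_h(i)}{\theta_0(i)}-1\right|\le\frac{\sigma(h)}{\sqrt m},\qquad 0\le i\le k. \tag{2.1}$$
In particular, if $M<m$, then $\theta_h$ is a positive p.m.f. for every $h$ in the ellipsoid
$$\mathcal E(M)=\{h\in\mathbb R^k:\sigma^2(h)\le M\}.$$

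Let $\Delta=\Delta_n(\theta_0)=\sqrt n(\hat\theta-\theta_0)$, so that $\hat\theta=\theta_\Delta$. Then $\sigma^2(\Delta)$ is Pearson's statistic. We only need its mean:
$$\mathbb P_{n,0}\,\sigma^2(\Delta)=\sum_{i=0}^k\frac{\operatorname{Var}N_i}{n\theta_0(i)}=\sum_{i=0}^k\bigl(1-\theta_0(i)\bigr)=k. \tag{2.2}$$

The prior is a probability distribution on the p.m.f.'s over $\{0,\dots,k\}$. It has a Lebesgue density $w=w_n$ in the coordinates $\theta(1),\dots,\theta(k)$. We write $P_{H_n|X_{1:n}}$ for the posterior distribution of $H_n=\sqrt n(\theta(i)-\theta_0(i))_{1\le i\le k}$, and $\mathcal N_n$ for the Gaussian distribution $\mathcal N(\Delta_n(\theta_0),I^{-1}(\theta_0))$. The variation distance $\|\cdot\|$ is half the $L^1$ distance between densities.

## 3. Main results

### 3.1. The Bernstein-von Mises Theorem

The conditions involve a sequence of positive numbers $(M_n)_n$.

**Condition 3.1.** (GROWTH) $\quad k_n=o(M_n)$ and $k_n^2M_n=o(m_n)$.

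**Condition 3.2.** (PRIOR SMOOTHNESS)
$$\rho_n:=\sup_{h,g\in\mathcal E(M_n)}\frac{w_n(\theta_h)}{w_n(\theta_g)}\longrightarrow1 .$$

**Condition 3.3.** (PRIOR CONCENTRATION)
$$\frac{k_n}2\log n\ \vee\ \log\det I(\theta_0)\ \vee\ \bigl(-\log w_n(\theta_0)\bigr)=o(M_n).$$

**Theorem 3.4.** (BERNSTEIN-VON MISES THEOREM) *Under Conditions 3.1, 3.2 and 3.3,*
$$\mathbb P_{n,0}\left\|\mathcal N_n-P_{H_n|X_{1:n}}\right\|\longrightarrow0 .$$

This contains Theorem 3.7 of Boucheron and Gassiat (2009). The conclusion and the two conditions on the prior are theirs. Their growth condition is $k_n=o(M_n)$ and $M_n^3=o(m_n)$, which implies Condition 3.1 because $k_n^2M_n\le M_n^3$ for large $n$.

The theorem follows from a bound for fixed $n$, whose three terms reflect the local error, the Gaussian and sampling tails, and the posterior tail.

**Proposition 3.5.** (FINITE-SAMPLE BOUND) *Let $0<M\le m/4$ and $\delta=\sqrt{M/m}$. Assume that $0<w(\theta_0)<\infty$ and that, for some $\rho\ge1$, we have $\rho^{-1}\le w(\theta_h)/w(\theta_0)\le\rho$ for all $h\in\mathcal E(M)$. Then*
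$$\mathbb P_{n,0}\left\|\mathcal N_n-P_{H_n|X_{1:n}}\right\|\le\Bigl[\rho(1+\delta)^{k/2}-\rho^{-1}(1-\delta)^{k/2}\Bigr]+\frac{8k}M+\frac{\sqrt{n^k\det I(\theta_0)}}{w(\theta_0)}\,e^{-M/12}.$$

*Roadmap of the proof.* We scale the product of prior and likelihood so that it can be compared directly with the Gaussian density. Lemma 4.1 shows that, inside $\mathcal E(M)$, both functions lie between two Gaussian curves of almost equal mass. The same lemma shows that, outside $\mathcal E(M)$, the likelihood is at most $e^{-M/12}$ times its maximum.

### 3.2. Dirichlet prior distributions

For Dirichlet priors, Proposition 3.14 of Boucheron and Gassiat (2009) requires $(k_n\log n)^3=o(m_n)$. Condition 3.1 saves two logarithmic factors.

**Corollary 3.6.** *Fix $\beta>0$ and let the priors be Dirichlet with parameter $(\beta,\dots,\beta)$. If $k_n^3\log n=o(m_n)$, the conclusion of Theorem 3.4 holds.*

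*Proof.* Let $M$ be the geometric mean of $k\log n$ and $m/k^2$. Then $k\log n=o(M)$ and Condition 3.1 holds, so $\delta=\sqrt{M/m}$ satisfies $k\delta\to0$. The prior density is
$$w(\theta)=\frac{\Gamma((k+1)\beta)}{\Gamma(\beta)^{k+1}}\prod_{i=0}^k\theta(i)^{\beta-1}.$$
By (2.1), $1\le\rho_n\le\bigl(\frac{1+\delta}{1-\delta}\bigr)^{(k+1)|\beta-1|}\to1$, which is Condition 3.2. Once $m\ge1$, every $\theta_0(i)$ lies in $[1/n,1]$. Since $\Gamma\ge1/2$ on $(0,\infty)$, both $\log\det I(\theta_0)$ and $-\log w(\theta_0)$ are then at most a constant times $k\log n$. This gives Condition 3.3. ∎

### 3.3. Comparison with earlier proofs

Boucheron and Gassiat expand the likelihood at $\theta_0$ and control the random remainders by a maximal inequality. The posterior tail requires a separate lemma, proved with Pearson tests, Talagrand's inequality, negative association, contiguity and a volume computation. Here Lemma 4.1 and identity (2.2) replace all these steps.

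The closest later work is Katsevich (2023). There the prior is first removed, and the resulting posterior is compared with its Laplace approximation. That comparison uses a logarithmic Sobolev inequality near the mode, following Kasprzak, Giordano and Broderick (2022), and convexity in the tails. The variation of the random Hessian must then be controlled, and the Laplace approximation compared with $\mathcal N_n$. The argument below reaches $\mathcal N_n$ directly, with no intermediate approximation and no functional inequality. Katsevich's method applies to more models, and its leading error term $k/\sqrt m$ is smaller than our $k\sqrt{M/m}$. The gain here is in simplicity, not in the rate. Brunel (2026) also avoids tests, by convex analysis, but works in fixed dimension with log-concave priors.

The ingredients we combine are known. Comparing unnormalized densities in $L^1$ is the classical form of Laplace's method (see Ghosh and Ramamoorthi, 2003, Chapter 1). Diaconis and Freedman (1990) used relative entropy to bound multinomial posterior tails sample by sample. Comparisons between relative entropy and $\chi^2$ under bounded likelihood ratios are standard (see Sason and Verdú, 2016). Enclosing a log-likelihood between two quadratic forms is the bracketing idea of Spokoiny (2012, 2013). Our contribution is to observe that, in this model, one elementary bracket is valid on the whole simplex and suffices for the entire theorem.

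## 4. Proof of the Bernstein-von Mises Theorem

### 4.1. The log-likelihood as a sum of squares

Define
$$K(h)=\ell_n(\hat\theta)-\ell_n(\theta_h),\qquad Q(h)=\tfrac12\sigma^2(h-\Delta),$$
the first whenever $\theta_h$ is positive, the second on all of $\mathbb R^k$.

**Lemma 4.1.** *If $\hat\theta$ and $\theta_h$ are positive, then*
$$|Q(h)-K(h)|\le\frac{\sigma(h)\vee\sigma(\Delta)}{\sqrt m}\,K(h).$$

*Proof.* For $a,b>0$, Taylor's formula for $x\mapsto x\log(x/b)$ at $b$ gives
$$a\log\frac ab=a-b+\frac{(a-b)^2}{2\xi}$$
for some $\xi$ between $a$ and $b$. Take $a=\hat\theta(i)$ and $b=\theta_h(i)$, multiply by $n$, and sum over $i$. The linear terms cancel, so
$$K(h)=\sum_{i=0}^k\frac{(h(i)-\Delta(i))^2}{2\xi_i},\qquad\text{while}\qquad Q(h)=\sum_{i=0}^k\frac{(h(i)-\Delta(i))^2}{2\theta_0(i)} .$$
The $i$-th term of $Q$ is the $i$-th term of $K$ multiplied by $\xi_i/\theta_0(i)$. As $\xi_i$ lies between $\theta_\Delta(i)$ and $\theta_h(i)$, (2.1) shows that this factor is within $(\sigma(h)\vee\sigma(\Delta))/\sqrt m$ of $1$. ∎

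### 4.2. Proof of Proposition 3.5

By (2.2) and Markov's inequality, the samples with $\sigma^2(\Delta)>M/4$ contribute at most $4k/M$ to the expectation. Fix a sample with $\sigma^2(\Delta)\le M/4$. Then $\hat\theta$ is positive by (2.1).

Let $c=(2\pi)^{-k/2}\sqrt{\det I(\theta_0)}$ and
$$\varphi(h)=c\,e^{-Q(h)},\qquad f(h)=c\,\frac{w(\theta_h)}{w(\theta_0)}\,e^{-K(h)},$$
with $f(h)=0$ if $\theta_h$ is not positive. Then $\varphi$ is the density of $\mathcal N_n$, and $f/\!\int\! f$ is the posterior density. Since $\int\bigl|f/\!\int\! f-f\bigr|=\bigl|1-\int f\bigr|\le\int|f-\varphi|$, the triangle inequality gives
$$\left\|\mathcal N_n-P_{H_n|X_{1:n}}\right\|\le\int|f-\varphi| . \tag{4.1}$$

*Inside $\mathcal E=\mathcal E(M)$.* Lemma 4.1 gives $Q/(1+\delta)\le K\le Q/(1-\delta)$. Hence both $f$ and $\varphi$ lie between $\rho^{-1}c\,e^{-Q/(1-\delta)}$ and $\rho\,c\,e^{-Q/(1+\delta)}$. The difference of these two bounds is non-negative on all of $\mathbb R^k$, and $\int c\,e^{-Q/t}=t^{k/2}$ for $t>0$. Therefore
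$$\int_{\mathcal E}|f-\varphi|\le\rho(1+\delta)^{k/2}-\rho^{-1}(1-\delta)^{k/2}. \tag{4.2}$$

*Outside $\mathcal E$.* Here $r=\sigma(h)>\sqrt M\ge2\sigma(\Delta)$, so $Q(h)\ge r^2/8\ge M/8$. If $\theta_h$ is positive, Lemma 4.1 gives
$$K(h)\ge\frac{r^2}{8(1+r/\sqrt m)}\ge\frac M{8(1+\delta)}\ge\frac M{12},$$
because the second expression increases with $r$ and $\delta\le1/2$. Now $\int Q\varphi=k/2$, and $\int w(\theta_h)\,dh=n^{k/2}$ since $w$ is a probability density. Thus
$$\int_{\mathcal E^c}\varphi\le\frac8M\int Q\varphi=\frac{4k}M,\qquad\int_{\mathcal E^c}f\le\frac{c\,n^{k/2}}{w(\theta_0)}\,e^{-M/12}. \tag{4.3}$$

Insert (4.2) and (4.3) in (4.1), use $c\le\sqrt{\det I(\theta_0)}$, and add the contribution $4k/M$ of the discarded samples. ∎

### 4.3. Proof of Theorem 3.4

Condition 3.1 implies $M_n\to\infty$ and $M_n=o(m_n)$. So for large $n$, Proposition 3.5 applies with $M=M_n$ and $\rho=\rho_n$. Its first term tends to $0$ because $\rho_n\to1$ and $k\delta=\sqrt{k^2M/m}\to0$. The second tends to $0$ because $k=o(M)$. By Condition 3.3, the third is at most $\exp(-M/12+o(M))$, which also tends to $0$. ∎
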